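\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}

\begin{document}

\title{Strong orbit equivalence and prescribed complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for each strong orbit equivalence class, all the growth types of complexity functions of minimal subshifts in that class. The growth type of an arbitrary infinite subshift occurs if and only if it is superlinear or the class contains a system of finite topological rank. For every superlinear and subexponential logarithmico-exponential function $f$, we prove moreover that each class contains a minimal subshift whose complexity is $(1+o(1))f(n)$. The subshifts can be taken Toeplitz whenever the class contains a Toeplitz subshift. In particular, every infinite subshift has the same growth type as a uniquely ergodic Toeplitz subshift, which in the zero entropy case can be chosen of topological rank at most three.
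\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Strong orbit equivalence of Cantor minimal systems is classified by the dimension group with unit, by a theorem of Giordano, Putnam and Skau \cite{GPS}. This relation is independent of entropy: following work of Boyle and Handelman \cite{BH}, Sugisaki \cite{Su} showed that every class contains minimal subshifts of every finite entropy. It is not independent of the {\em complexity function} $p_Y(n)$, the number of words of length $n$ in a subshift $Y$. Indeed, Donoso, Durand, Maass and Petite \cite{DDMP21} proved that a minimal subshift with $\liminf p_Y(n)/n<\infty$ has finite topological rank. They also found subshifts of linear complexity in the classes of finite rank subshifts. In the other direction, Cecchi Bernales and Donoso \cite{CD1} proved that, if $p_n/n\to\infty$, every class contains a minimal subshift with $p_Y(n)/p_n\to0$. More recently \cite{CD2}, they obtained in every class subshifts of given entropy whose complexity is, along a subsequence, above a given sequence or, under an extra condition, below it.

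These are one-sided bounds, and it is natural to ask which complexity functions actually occur in a given class (see also \cite[Section 7]{B+}). For non-decreasing functions, write $f\preceq g$ if there is an integer $C$ such that $f(n)\le Cg(Cn)$ for all $n\geq1$. We write $f\approx g$, and say that $f$ and $g$ have the same {\em growth type}, if $f\preceq g\preceq f$. Call $f$ {\em admissible} if it is non-decreasing and
\[ f(n)\ge n+1,\qquad f(2n)\le f(n)^2\qquad\text{for all } n\ge1 .\]
The complexity of every infinite subshift is admissible. Greenfeld, Moreira and Zelmanov \cite{GMZ} proved that every admissible growth type is realized by a recurrent word. For minimal subshifts, the best result we know is due to Greenfeld, Leemann, Moreira and Zelmanov \cite[Theorem 1.8]{GLMZ}. They realize the types $ng(n)$, with $g$ non-decreasing, unbounded and submultiplicative, by uniquely ergodic cube-free minimal subshifts. A function $f$ of such a type satisfies $f(Cn)\ge2f(n)$ for some $C$. This leaves out many admissible functions, such as the least number of the form $2^{2^i}$ exceeding $n$, or its square.

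Our main result describes all the pairs formed by a class and a growth type that can be realized together.

\begin{theorem}\label{thm:main}
Let $(X,T)$ be a Cantor minimal system and let $f$ be admissible. The following are equivalent.
\begin{enumerate}
\item There is a minimal subshift $(Y,S)$, strong orbit equivalent to $(X,T)$, with $p_Y\approx f$.
\item Either $f(n)/n\to\infty$, or $(X,T)$ is strong orbit equivalent to a system of finite topological rank.
\end{enumerate}
If these conditions hold and the class of $(X,T)$ contains a Toeplitz subshift, then $(Y,S)$ can be chosen Toeplitz.
\end{theorem}

For functions that do not oscillate too much we can remove the constants altogether. Recall that the {\em logarithmico-exponential} functions of Hardy \cite{Ha} are those built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$. We call a positive function $g$ {\em regular} if $g(y)/g(x)\to1$ whenever $x\to\infty$ and $y/x\to1$.

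\begin{theorem}\label{thm:exact}
Let $(X,T)$ be a Cantor minimal system. Let $f$ be either logarithmico-exponential, or non-decreasing and regular. Assume that $f(x)/x\to\infty$ and $\log f(x)/x\to0$. Then there is a minimal subshift $(Y,S)$, strong orbit equivalent to $(X,T)$, such that
\[\lim_{n\to\infty}\frac{p_Y(n)}{f(n)}=1.\]
If the class of $(X,T)$ contains a Toeplitz subshift, then $(Y,S)$ can be chosen Toeplitz.
\end{theorem}

This applies for instance to $n\log\log n$, $\pi n^{\sqrt2}$, $e^{\sqrt n}$ and $e^{n/\log n}$. Neither growth assumption can be dropped (Remark \ref{rem:sharp}). Earlier constructions of minimal subshifts, with no condition on the class, prescribe $p_Y$ up to a bounded factor in the polynomial range (see \cite{CL} and its references), and prescribe $\log p_Y$ asymptotically in the intermediate range \cite{Cas}.

We state two further consequences of the construction. The first was proved in \cite[Theorem 1.3]{CD1} for divisible dimension groups, and the general case was proposed at the end of that paper.

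\begin{corollary}\label{cor:toeplitz}
If $p_n/n\to\infty$, every Toeplitz subshift is strong orbit equivalent to a Toeplitz subshift $(Y,S)$ with $p_Y(n)/p_n\to0$.
\end{corollary}

\begin{corollary}\label{cor:rank}
For every admissible $f$ there is a uniquely ergodic Toeplitz subshift $(Y,S)$ with $p_Y\approx f$. If $\log f(n)/n\to0$, it can be chosen of topological rank at most three.
\end{corollary}

Thus minimality puts no restriction on the growth type. The number three is optimal, because subshifts of rank two have subquadratic complexity along a subsequence \cite{DDMP21}.

\subsection*{Invariant measures}
Downarowicz \cite{Do} realized every Choquet simplex as the set of invariant measures of a Toeplitz subshift, and by \cite[Theorem 1.4]{CD1} this can be done below any superlinear complexity bound. Boshernitzan \cite{Bo} showed that a minimal subshift with $\liminf p_Y(n)/n<\infty$ has finitely many ergodic measures. It turns out that this is the only relation between the simplex and the growth type.

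\begin{corollary}\label{cor:simplex}
Let $\cK$ be a metrizable Choquet simplex and let $f$ be admissible. There is a minimal subshift with $p_Y\approx f$ whose simplex of invariant measures is affinely homeomorphic to $\cK$ if and only if $f(n)/n\to\infty$ or $\cK$ is finite dimensional. In that case it can be chosen Toeplitz.
\end{corollary}

\subsection{Methods and organization}
As in \cite{CD1} and \cite[Theorem 1.1]{CD2}, we split the vertices of a Bratteli diagram so that its matrices have entries much larger than their sizes, and we order the edges in long runs. This gives a subshift of almost linear complexity in the required class. We then add to each level one very tall tower, in which an arbitrary word is written using two short towers of the previous level. Inserting words with many factors is a known way to raise the complexity along a subsequence \cite[Section 4.1]{DDMP16}. Here the inserted word is chosen {\em after} the short towers of its level. Consequently, the ranges of lengths governed by consecutive levels overlap, and we control $p_Y(n)$ for every $n$.

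Section \ref{sec:prelim} contains background. Section \ref{sec:bratteli} gives the lemmas on diagrams and morphisms. In Section \ref{sec:proofs} we reduce both theorems to problems about finite words (Proposition \ref{prop:transfer}) and solve those problems. We write $\N$ for the non-negative integers, and $f\sim g$ when $f/g\to1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subshifts and complexity}
A {\em Cantor minimal system} is a homeomorphism of a Cantor space all of whose orbits are dense. A {\em subshift} is a closed subset $Y\subseteq\cA^\Z$, with $\cA$ finite, invariant under the shift $S$. A sequence $y$ is {\em Toeplitz} if for each $i$ there is $q\ge1$ such that $y$ is constant on $i+q\Z$. A {\em Toeplitz subshift} is the orbit closure of a non-periodic Toeplitz sequence. It is always minimal.

For a right-infinite word $x$, let $p_x(k)$ be the number of its factors of length $k$. Throughout, $\cB=\{0,1,\dots,10\}$. For a finite word $z\in\cB^*$ we put $P_z(k)=p_{z000\cdots}(k)$ if $k\ge1$, and $P_z(k)=0$ if $k\le0$. At most $k$ of the words counted by $P_z(k)$ fail to be factors of $z$.

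\subsection{Dimension groups and orbit equivalence}
Two Cantor minimal systems are {\em strong orbit equivalent} if there is a homeomorphism between them that maps orbits onto orbits and whose two orbit cocycles have at most one discontinuity each. The {\em dimension group} $K^0(X,T)$ is the quotient of $C(X,\Z)$ by the functions $g\circ T-g$. It is ordered by the classes of non-negative functions, and its unit is the class of $1$. Two systems are strong orbit equivalent if and only if these ordered groups with unit are isomorphic \cite[Theorem 2.1]{GPS}. The simplex of invariant measures is affinely homeomorphic to the simplex of traces of $K^0(X,T)$ \cite[Theorem 5.5]{HPS}, so it depends only on the class.

\subsection{Regular functions}
If $g$ is regular, then $g(y)/g(x)$ stays between two positive constants for $x$ large and $x/2\le y\le2x$. The next lemma contains all that we use about logarithmico-exponential functions.

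\begin{lemma}\label{lem:hardy}
Let $f$ be as in Theorem \ref{thm:exact}. On some half-line, one of the following holds.
\begin{itemize}
\item[(a)] $f$ is non-decreasing and regular.
\item[(b)] $h=\log f$ is smooth, and the functions
\[\lambda(x)=h(x)/x,\qquad \mu(x)=h'(x),\qquad \delta(x)=\lambda(x)-\mu(x)=-x\lambda'(x)\]
are positive and regular. Moreover $x\mu(x)\to\infty$ and $x\delta(x)/\log x\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $f$ is logarithmico-exponential. This class is closed under differentiation, and each of its members has eventually constant sign and a limit in $[-\infty,\infty]$ \cite{Ha}. If $x\mu(x)$ has a finite limit, then (a) holds. Otherwise $x\mu\to\infty$ and $h/\log x\to\infty$. Since $\lambda$ is positive and tends to $0$, we have $\delta>0$ eventually. If $x\delta/\log x$ had a finite limit, then $\lambda(x)=\int_x^\infty\delta(t)\,dt/t=O(\log x/x)$, a contradiction. Hence $1/x\le\mu,\delta\le1$ eventually. By l'H\^opital's rule, the limits of $x\mu'/\mu$ and $x\delta'/\delta$ lie in $[-1,0]$. So $\mu$, $\delta$ and their sum $\lambda$ are regular.
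\end{proof}

\section{Bratteli diagrams and $\cS$-adic subshifts}\label{sec:bratteli}

\subsection{Bratteli diagrams}
A Bratteli diagram consists of finite levels $V_0,V_1,\dots$, with $|V_0|=1$, and non-negative integer $V_{i+1}\times V_i$ {\em incidence matrices} without zero rows or columns. Their products are the incidence matrices between non-consecutive levels, and keeping a subsequence of the levels is called {\em telescoping}. The {\em height} $H(v)$ of a vertex is the number of paths from $V_0$ to $v$.

By \cite{HPS}, every Cantor minimal system is conjugate to the Vershik map of a properly ordered simple diagram. Its dimension group is then the inductive limit of the groups $\Z^{V_i}$, with the unit represented by the vector of heights. This limit is unaffected by telescoping and does not depend on the order. In such a diagram, the smallest entry of the incidence matrix from a fixed level to the level $i$ tends to infinity with $i$. The {\em topological rank} of the system is the least $r$ for which it has such a model with at most $r$ vertices on each level.

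\begin{theorem}[{\cite[Theorem 5.5]{DDMP21}}]\label{thm:ddmp}
An infinite minimal subshift with $\liminf p_Y(n)/n<\infty$ has finite topological rank.
\end{theorem}

The greatest common divisor of the heights of a level divides that of the next level. We say that the diagram has {\em property} (R) if these divisors tend to infinity. This means that the unit is divisible by arbitrarily large integers, so (R) is a property of the class. A Toeplitz subshift has a model in which the height is constant on each level \cite[Theorem 8]{GJ}. Its class therefore has property (R).

\begin{lemma}\label{lem:rows}
Let $V$ be a level of a model of a Cantor minimal system, with $d$ vertices and height vector $H$, and let $R\ge1$ be an integer. There are vectors $e_1,\dots,e_{2d}\in\N^V$, not necessarily distinct, each with sum of coordinates at least $R$, such that:
\begin{enumerate}
\item $\langle e_1,H\rangle=\min_i\langle e_i,H\rangle$ and $\langle e_2,H\rangle\le2\langle e_1,H\rangle$;
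\item for every $t\in\N$, each row of the incidence matrix from $V$ to any sufficiently deep level is an integer combination of $e_1,\dots,e_{2d}$ with all coefficients larger than $t$.
\end{enumerate}
Under {\rm(R)}, we can require all the $\langle e_i,H\rangle$ to be equal to the greatest common divisor of the heights of some level.
\end{lemma}

\begin{proof}
In general, take the vectors $R\mathbf 1_v$ and $(R+1)\mathbf 1_v$ for $v\in V$, beginning with a vertex of least height. Every large integer equals $kR+k'(R+1)$ with $k,k'>t$, which gives (2).

Assume (R). Let $\Sigma=\{x\in[0,\infty)^V:\langle x,H\rangle=1\}$. Interiors will be relative to the affine hull of $\Sigma$. Take a positive incidence matrix from $V$ to a deeper level, rescale its rows to lie in $\Sigma$, and let $\Sigma_0$ be their convex hull. This is a compact subset of the interior of $\Sigma$, and it contains the rescaled rows of all deeper matrices. Choose interior points $x_1,\dots,x_d$ of $\Sigma$ whose convex hull contains $\Sigma_0$ in its interior. Choose also a basis $k_1,\dots,k_{d-1}$ of the lattice $\{x\in\Z^V:\langle x,H\rangle=0\}$.

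Let $q$ be the greatest common divisor of the heights of a deep level. It is a multiple of $\gcd(H)$, so the integer points of the hyperplane $\langle x,H\rangle=q$ form a translate of this lattice. For $i\le d$, pick such a point $e_i$ at distance $O(1)$ from $qx_i$, uniformly in $q$. Put $e_{d+i}=e_1+k_i$ for $1\le i<d$, and $e_{2d}=e_1$. Fix $q$ so large that all coordinates of these vectors exceed $R$, and that $\Sigma_0$ lies in the interior of the convex hull of $e_1/q,\dots,e_d/q$.

The $e_i$ generate the group $\Lambda=\{x\in\Z^V:q\mid\langle x,H\rangle\}$. Only finitely many elements of $\Lambda$ lie in $\sum_{i\le d}[0,1]e_i$. Write each of them as an integer combination of the $e_i$, and let the integer $C$ exceed the absolute values of all coefficients used. A sufficiently deep row $x$ belongs to $\Lambda$, lies in the cone over $\Sigma_0$, and has large norm. Hence $x-(t+C)\sum_{i\le2d}e_i$ is a non-negative real combination of $e_1,\dots,e_d$. Taking integer parts of its coefficients leaves one of the finitely many elements above, and (2) follows.
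\end{proof}

\subsection{Morphisms and $\cS$-adic subshifts}
Consider morphisms $\tau_j\colon\cA_{j+1}^*\to\cA_j^*$, $j\ge0$. We call this sequence {\em marked} if:
\begin{itemize}
\item the words $\tau_0(\alpha)$, $\alpha\in\cA_1$, are non-empty and together contain each letter of $\cA_0$ exactly once;
\item for $j\ge1$ there are distinct letters $a_j,c_j\in\cA_j$ such that the words $\tau_j(\alpha)$, $\alpha\in\cA_{j+1}$, are pairwise distinct, each contains every letter of $\cA_j$, and each has the form $c_j^kua_j$ with no $c_j$ in $u$.
\end{itemize}
Put $W_j=\tau_0\circ\dots\circ\tau_{j-1}$. The words $W_j(\alpha)$, $\alpha\in\cA_j$, are the {\em $j$-words}. Let $\ell_j$ and $\|W_j\|$ be their least and greatest lengths, so that $\ell_{j+1}\ge\ell_j+\|W_j\|$. In a concatenation of $j$-words, the positions where these words begin are the {\em $j$-cuts}. The associated $\cS$-adic subshift $Y$ consists of the sequences each of whose factors occurs in a $j$-word for some $j$. It is minimal, and all $j$-words occur in it.

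The associated ordered diagram has levels $\cA_j$, $j\ge1$. The sources of the edges entering $\alpha\in\cA_{j+1}$ spell $\tau_j(\alpha)$, and $|\tau_0(\alpha)|$ edges enter $\alpha\in\cA_1$. We use the following criterion (\cite[Proposition 4.5]{DDMP21}, in the form given in \cite[Section 3]{CD1}). Suppose that $Y$ is minimal, that $\tau_0$ is as above, that for each $j\ge1$ the words $\tau_j(\alpha)$ have a common first letter and a common last letter, and that each $\tau_j$ is injective on bi-infinite sequences. Then $Y$ is conjugate to the Vershik map of this diagram.

\begin{lemma}\label{lem:marked}
For a marked sequence, the following hold.
\begin{enumerate}
\item $(Y,S)$ is conjugate to the Vershik map of the associated diagram.
\item $W_j$ is injective on letters. If two bi-infinite concatenations of $j$-words agree on $[t-\ell_j,t+\ell_j)$ and $t$ is a $j$-cut of one of them, then it is a $j$-cut of the other.
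\item Suppose that, for every $j$, the words $W_j(\alpha)$ with $\alpha\ne c_j$ have a common length dividing $|W_j(c_j)|$, and that $|W_j(c_j)|$ divides the lengths of all $(j+1)$-words. Then $Y$ is Toeplitz.
\end{enumerate}
\end{lemma}

\begin{proof}
In a concatenation of words $\tau_j(\alpha)$, $j\geq1$, the pair $a_jc_j$ occurs exactly at the junctions. So $\tau_j$ is injective on sequences, and (1) follows from the criterion.

Assertion (2) is clear for $j=1$. Assume it for $j$, and take two concatenations of $(j+1)$-words that agree on $[t-\ell_{j+1},t+\ell_{j+1})$. They have the same $j$-cuts within distance $\|W_j\|$ of $t$. If $t$ is a $(j+1)$-cut of one, then in both the $j$-words adjacent to $t$ come from $a_j$ and $c_j$. So $t$ is a $(j+1)$-cut of the other. If $W_{j+1}(\alpha)=W_{j+1}(\beta)$, the induction hypothesis applied to the periodic repetition of this word gives $\tau_j(\alpha)=\tau_j(\beta)$, whence $\alpha=\beta$.

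For (3), let $y\in Y$ be the limit of the words $W_j(a_j).W_j(c_j)$, with the origin at the dot. The letters $c_j$ come first in each $\tau_j(\alpha)$, so the hypotheses imply that every multiple of $|W_j(c_j)|$ is a $j$-cut of $y$. Around each $j$-cut one reads $W_{j-1}(a_{j-1}).W_{j-1}(c_{j-1})$. Thus $y$ is Toeplitz, and it is not periodic by (1).
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Inserting words in a representation}
The next proposition is the dynamical part of the argument. Note that $z_j$ is allowed to depend on $L_{j+1}$.

\begin{proposition}\label{prop:transfer}
Let $(X,T)$ be a Cantor minimal system and let $\omega(n)\to\infty$. For each $j\ge1$, let a number $\rho_j=\rho_j(L_1,\dots,L_{j-1})$ and a word $z_j=z_j(L_1,\dots,L_{j+1})\in\cB^*$ be given as arbitrary functions of the indicated positive integers. Then there are an increasing sequence of integers $L_j\ge\rho_j$ and a minimal subshift $(Y,S)$, strong orbit equivalent to $(X,T)$, such that for $j\ge2$ and $L_j\le n<L_{j+1}$,
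\begin{equation}\label{eq:transfer}
\sum_{i=j-1}^{j}L_iP_{z_i}\bigl(\lfloor n/L_i\rfloor-3\bigr)-6n\le p_Y(n)\le\sum_{i=j-1}^{j}L_iP_{z_i}\bigl(\lfloor n/L_i\rfloor+2\bigr)+\omega(n)n .
\end{equation}
If the class has property {\rm(R)}, then $Y$ can be chosen Toeplitz. If $(X,T)$ has topological rank $r<\infty$, then in addition $Y$ can be chosen of rank at most $2r+1$, and $\omega$ can be replaced by a constant.
\end{proposition}

\begin{proof}
Fix a model of $(X,T)$, with at most $r$ vertices per level in the finite rank case. We choose inductively levels $V_1,V_2,\dots$ of this model, alphabets $\cA_j$ with $|\cA_j|=2|V_j|+1$, non-negative $\cA_j\times V_j$ integer matrices $E_j$, and positive $V_{j+1}\times\cA_j$ integer matrices $Q_j$. They will be such that $Q_jE_j$ is the incidence matrix from $V_j$ to $V_{j+1}$. Let $H_j$ be the height vector of $V_j$, and let $d_j=\max_{1\le i\le j}|\cA_i|\ge3$.

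The alphabet $\cA_j$ will have three distinguished letters $a_j,b_j,c_j$. We encode $\cB$ by the morphism
\[\theta_j(s)=a_ja_j\,b_j^{1+s}\,a_j\,b_j^{11-s}\qquad(s\in\cB).\]
Each of these blocks has three letters $a_j$ and twelve letters $b_j$. In a concatenation of blocks, $a_ja_j$ occurs only at their beginnings.

\smallskip\noindent{\em The matrices.}
Let $V_1$ be the first level. Suppose that $V_j$, and hence $d_j$, is known. Choose an integer $R_j\ge\max(\rho_j,1)$, larger than $L_{j-1}$ if $j\geq2$, such that
\begin{equation}\label{eq:omega}
\omega(n)\ge d_j^{40}\qquad\text{for all }n\ge R_j.
\end{equation}
In the finite rank case this holds for the constant $\omega=(2r+1)^{40}$. Apply Lemma \ref{lem:rows} to $V_j$ with $R=2R_j+d_j$. The resulting vectors are all the rows of $E_j$ but one, with $a_j$ and $b_j$ indexing $e_1$ and $e_2$. Put
\[L_j=3\langle e_1,H_j\rangle+12\langle e_2,H_j\rangle\ge R_j .\]

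The word $z_{j-1}$ is now determined (we let $z_0$ be empty). Choose an integer $t>12|z_{j-1}|$, and let the last row of $E_j$, indexed by $c_j$, be $te_1$. Under (R), we use the last assertion of Lemma \ref{lem:rows}, and choose $t$ so that $t\langle e_1,H_j\rangle$ divides the heights of all deep levels.

Finally, take $V_{j+1}$ deep enough for Lemma \ref{lem:rows}(2) and, under (R), for this divisibility. In the expression of each row given by that lemma, replace $t$ copies of $e_1$ by one copy of the row $c_j$. The coefficients obtained form the positive matrix $Q_j$.

\smallskip\noindent{\em The morphisms.}
Let $\tau_0$ be as in the definition of a marked sequence, with lengths given by the vector $E_1H_1$. For $j\ge1$, all entries of $E_{j+1}Q_j$ are at least $2R_{j+1}+d_{j+1}$. Those in the row $c_{j+1}$ exceed this number by at least $12|z_j|$. Fix a numbering $\iota\colon\cA_{j+1}\to\{1,\dots,|\cA_{j+1}|\}$. We can then define a word whose letter counts are given by the row $\alpha$ of $E_{j+1}Q_j$, of the form
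\[\tau_j(\alpha)=c_j^{*}\;a_j^{R_{j+1}+\iota(\alpha)}\;b_j^{*}\;\bigl[\theta_j(z_j)\bigr]\;\Bigl(\prod_{\beta\ne a_j,b_j,c_j}\beta^{*}\Bigr)\;a_j^{*}.\]
Here each star stands for an exponent at least $R_{j+1}$, and the word in square brackets is present only when $\alpha=c_{j+1}$. We call the displayed powers {\em runs}. The runs and the word in square brackets are the {\em pieces} of $\tau_j(\alpha)$. There are at most $d_j+2$ pieces.

This sequence is marked. Its diagram has matrices $E_1H_1,E_2Q_1,E_3Q_2,\dots$, while the telescoped model of $X$ has matrices $H_1,Q_1E_1,Q_2E_2,\dots$. Both are telescopings of the diagram with matrices $H_1,E_1,Q_1,E_2,Q_2,\dots$. By Lemma \ref{lem:marked}(1), $Y$ is strong orbit equivalent to $X$, and the rank bound holds. The lengths of the $j$-words are the entries of $E_jH_j$. Hence Lemma \ref{lem:marked}(3) applies under (R). We also get $|W_j\theta_j(s)|=L_j$ for $s\in\cB$, and $\ell_j\le L_j\le30\ell_j$.

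\smallskip\noindent{\em The upper bound.}
Let $L_j\le n<L_{j+1}$. A word $u$ of length $n$ of $Y$ occurs in a concatenation of $31$ words of level $j+1$. Split these into the images under $W_j$ of their pieces. At least one of the following happens.
\begin{enumerate}
\item[(i)] $u$ crosses a boundary between two pieces. There are at most $31(d_j+2)d_{j+1}^{31}n$ such words. If $n\le R_{j+1}$, there are at most $(d_j^2+2)n$. Indeed, every run is then at least as long as $u$. So either $u$ lies across two adjacent runs, or it crosses an end of $W_j\theta_j(z_j)$ and lies within this word and the two neighbouring runs.
\item[(ii)] $u$ lies in $W_j\theta_j(z_j)$. There are at most $L_jP_{z_j}(\lfloor n/L_j\rfloor+2)$ such words.
\item[(iii)] $u$ lies in the image of a run and crosses a $j$-cut. There are at most $d_jn$ such words.
\item[(iv)] $u$ lies in a single $j$-word. Split that word into the images under $W_{j-1}$ of its pieces. At most $d_j(d_j+2)n$ words cross a boundary. At most $d_j\|W_{j-1}\|\le d_jn$ lie in the image of a run. At most $L_{j-1}P_{z_{j-1}}(\lfloor n/L_{j-1}\rfloor+2)$ lie in $W_{j-1}\theta_{j-1}(z_{j-1})$.
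\end{enumerate}
Apart from the two main terms, the total is at most $d_j^{40}n$ if $n\le R_{j+1}$, and at most $d_{j+1}^{40}n$ in any case. As $n\ge R_j$, the upper bound follows from \eqref{eq:omega}.

\smallskip\noindent{\em The lower bound.}
Let $i\in\{j-1,j\}$ be such that $k=\lfloor n/L_i\rfloor-3\ge1$. At least $P_{z_i}(k)-k-5$ words $v$ of length $k$ occur in $z_i$ with two symbols to their left and three to their right. For such a $v$ and $0\le s<L_i$, take the factor of length $n$ of $W_i\theta_i(z_i)$ that begins $L_i+s$ positions before the image of that occurrence.

The image of $v$ is at distance at least $L_i\geq\ell_i$ from both ends of this factor. By Lemma \ref{lem:marked}(2), every occurrence of the factor shows the letters $\theta_i(v)$ at the same place. Since $a_ia_i$ locates the blocks, the factor determines $s$ and $v$. As $L_i(k+5)\le3n$, we obtain at least $L_iP_{z_i}(k)-3n$ words.

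Every occurrence of a word obtained for $i=j$ has a $j$-cut in its interior, again by Lemma \ref{lem:marked}(2). The words obtained for $i=j-1$ occur inside $W_j(c_j)$. So the two families are disjoint.
\end{proof}

In particular, a class contains a Toeplitz subshift if and only if it has property (R).

\begin{proof}[Proof of Corollary \ref{cor:toeplitz}]
Take all $z_j$ empty and $\omega(n)=\sqrt{p_n/n}$. Then $p_Y(n)\le(2+\omega(n))n=o(p_n)$.
\end{proof}

\subsection{Growth types}
If $f$ is admissible, then $2^{-i}\log f(2^i)$ is non-increasing. So either $f\approx2^n$ or $\log f(n)/n\to0$. In the second case we need a version of the realization theorem of \cite{GMZ} whose constants do not depend on a scale $L$. As in \cite{MM,GMZ}, long blocks of zeros keep the number of short factors small.

\begin{lemma}\label{lem:word}
Let $f$ be admissible with $\log f(n)/n\to0$. Let $L\ge1$ be an integer and put $F(k)=f(Lk)/L$. There is $x\in\{0,1\}^\N$ such that $p_x(k)\le600F(2k)$ for all $k\ge1$, and $p_x(400k)\ge F(k)/2$ for all large $k$.
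\end{lemma}

\begin{proof}
Note that $F(k)\ge k$. The sequence $\sigma_i=2^{-i}\log f(2^iL)$ is non-increasing and tends to $0$. Let $g_i$ be the least integer $g\ge3$ with $8\log g/g\le\sigma_i$. Then $g_i$ is non-decreasing and unbounded. Fix $i_0\ge4$ with $g_{i_0}\ge\max(L,201)$.

Let $i\ge i_0$ and $g=g_i$. From $f(2^iL)\ge2^i$ we get $g\le16\cdot2^i$, and the minimality of $g$ gives $\sigma_i\le16\log g/g$. Put $m=\lceil2^i\sigma_i/\log g\rceil$, and consider the {\em codewords}
\[10^{2g-1}\,10^{g-1+s_1}\cdots10^{g-1+s_m},\qquad 0\le s_1,\dots,s_m<g.\]
There are $g^m\ge F(2^i)$ of them. Their lengths lie between $201$ and $2g(m+1)\le96\cdot2^i$. Concatenate distinct codewords until the length first reaches $F(2^i)+200\cdot2^i$, and call the result $D_i$. Then $|D_i|\le297F(2^i)$.

Every factor of $D_i$ of length $200\cdot2^i$ contains a whole codeword followed by $1$, and such a word occurs only once in $D_i$. So $D_i$ has at least $F(2^i)$ distinct factors of that length.

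Let $i_{t+1}$ be the least $i$ with $F(2^i)\ge2F(2^{i_t})$, and put $x=D_{i_0}D_{i_1}\cdots$. If $i_t\le s<i_{t+1}$, then $p_x(200\cdot2^s)\ge F(2^{i_t})\ge F(2^s)/2$. This gives the lower bound.

For the upper bound, it suffices to prove $p_x(k)\le600F(k)$ when $k=2^s$. The words $D_{i_t}$ with $i_t\le s$ have total length at most $594F(k)$, which bounds the number of factors beginning in them. Let $i$ be the first $i_t$ larger than $s$. In the rest of $x$, any two symbols $1$ are at distance at least $g=g_i$. If $k\le g$, this part has at most $k+1\le2F(k)$ factors of length $k$. If $k>g$, it has at most
\[(g+1)^{\lceil k/g\rceil}\le e^{4k\log g/g}\le e^{k\sigma_s/2}=f(Lk)^{1/2}\le F(k),\]
where the last step uses $f(Lk)\ge Lk\ge L^2$.
\end{proof}

The exponential case is known, even with prescribed entropy \cite{Su,Ho,CD2}. For completeness we prove what we need, using Grillenberger's idea of permuting words \cite{Gr}.

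\begin{lemma}\label{lem:entropy}
Every class contains a minimal subshift of positive entropy. It can be chosen Toeplitz if the class contains a Toeplitz subshift.
\end{lemma}

\begin{proof}
Fix a model, with heights constant on levels in the Toeplitz case. We choose levels $V_j$ and a marked sequence in which each letter of $\cA_j$ has a {\em type} $v\in V_j$. For each $v$ there will be at least $\exp((1+1/j)H(v))$ letters of type $v$ other than $c_j$. For $j=1$ we take enough letters, with $|\tau_0(\alpha)|=H(v)$ for $\alpha$ of type $v$.

Given $\cA_j$ with two distinct letters $a_j,c_j$, take a deep level $V_{j+1}$. For $v'\in V_{j+1}$, assign to each path from $v\in V_j$ to $v'$ a letter of type $v$. Use $c_j$ once, and use the other letters of each type as evenly as possible. By Stirling's formula, as the depth grows, at least $\exp((1+1/j-o(1))H(v'))$ words $c_jua_j$ have the resulting letter counts. We make all these words the images of the letters of type $v'$. For a deep enough level this continues the induction.

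Let $E_j$ be the $0$--$1$ matrix of types and $Q_j$ the matrix of letter counts. As in Proposition \ref{prop:transfer}, the dimension group is unchanged. By Lemma \ref{lem:marked}, $p_Y(H(v))\ge e^{H(v)}$ for all $v\in V_j$, and $Y$ is Toeplitz when the heights are constant on levels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p_Y\approx f$ and $\liminf f(n)/n<\infty$, then $\liminf p_Y(n)/n<\infty$. So (1) implies (2) by Theorem \ref{thm:ddmp}.

Assume (2). If $f\approx2^n$, we apply Lemma \ref{lem:entropy}. Otherwise we apply Proposition \ref{prop:transfer}, either with $\omega(n)=f(n)/n$, or to a finite rank system in the class with $\omega$ constant. In both cases $\omega(n)n=O(f(n))$.

For each $L$, let $x_L$ be the word of Lemma \ref{lem:word}. Choose $\nu(L)\ge L$ such that
\[L\,p_{x_L}(\lfloor n/L\rfloor-3)\ge\tfrac12f(\lceil n/500\rceil)\qquad\text{for }n\ge\nu(L).\]
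Let $\rho_1=1$ and $\rho_{j+1}=\nu(L_j)$. Let $z_j$ be a prefix of $x_{L_j}$ that contains all the factors of $x_{L_j}$ of length at most $\nu(L_{j+1})$.

Let $j\geq2$ and $L_j\le n<L_{j+1}$. Each of the two main terms on the right of \eqref{eq:transfer} is at most $600f(6n)+3n$, so $p_Y\preceq f$. Moreover $\nu(L_{j-1})\le n<\nu(L_{j+1})$, so there is $i\in\{j-1,j\}$ with $\nu(L_i)\le n<\nu(L_{i+1})$. The corresponding term on the left of \eqref{eq:transfer} gives
\[\tfrac12f(\lceil n/500\rceil)\le p_Y(n)+6n\le7p_Y(n).\]
Hence $f\preceq p_Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
The dyadic odometer is uniquely ergodic, has rank one and has property (R). Apply the preceding proof to it. In the subexponential case Proposition \ref{prop:transfer} gives rank at most three.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simplex}]
Necessity is Boshernitzan's theorem \cite{Bo}. If $f(n)/n\to\infty$, apply Theorem \ref{thm:main} to a Toeplitz subshift with simplex $\cK$ \cite{Do}.

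If $\cK$ has $d<\infty$ extreme points, take a diagram with $d$ vertices per level, heights $1$ on the first level, and matrices $2^iI+J$, where $J$ has all entries equal to $1$. Ordered from left to right, it defines a system of finite rank with property (R). Its simplex of traces is the inverse limit of the standard simplex under homotheties about the barycenter, of ratios $2^i/(2^i+d)$. These ratios have a positive product, so the limit is a simplex with $d$ extreme points. Theorem \ref{thm:main} applies again.
\end{proof}

\subsection{Exact asymptotics}
We now need words whose factors can be counted exactly. Let $\Phi\colon\R\to(0,1]$ be equal to $1$ on $(-\infty,0]$, equal to $2^{-s}$ at each $s\in\N$, and affine between consecutive integers. Then $2^{-s}\le\Phi(s)\le2^{1-s}$ for $s\ge0$, and $\log\Phi$ is Lipschitz.

\subsubsection*{Counters}
Let $m\le K$ be positive multiples of $4$. Write $0,1,\dots,2^m-1$ in binary with $m$ digits each, and repeat periodically to obtain $(\xi_s)_{s\in\Z}$. For each $0\le r<m$, every binary word of length $m$ occurs exactly once per period at a position congruent to $r$ modulo $m$; this is the {\em perfect necklace} property of \cite{ABFY}. Indeed, such a window shows the last $m-r$ digits of a number $v$ and the first $r$ digits of $v+1$, and these determine $v+1$ modulo $2^m$.

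Define $\gamma\in\cB^\Z$, of period $K2^m$, as follows. The positions $\lfloor sK/m\rfloor$ are called {\em slots}, and all other positions carry $0$. The slot of index $s$ carries the bit $\xi_s$ and a label. The slots at the positions $iK/4$ are called {\em marks} and have label $i\bmod4$. The other slots have a fifth label. The ten possible pairs of a bit and a label are identified with $1,\dots,10$. The {\em counter} with parameters $K,m$ is the word
\[G(K,m)=\gamma_{[0,K2^m+K)}\,0^K .\]

\begin{lemma}\label{lem:counter}
For $k\ge1$, the number of distinct pairs $(t\bmod K,\gamma_{[t,t+k)})$ is $K2^m\Phi(m-mk/K)$. If $k\ge K/2$, the word $\gamma_{[t,t+k)}$ determines both $K$ and $t\bmod K$.
\end{lemma}

\begin{proof}
The number $d$ of slots in $[t,t+k)$ depends only on $t\bmod K$. It equals $\lfloor km/K\rfloor$ or $\lceil km/K\rceil$, and its average is $km/K$. For a fixed residue there are exactly $2^{\min(d,m)}$ words, by the property of $\xi$. Summing over the residues gives the formula. If $k\ge K/2$, the window contains two marks, and the first two give $K$ and $t\bmod K$.
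\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We treat the cases (a) and (b) of Lemma \ref{lem:hardy} together. The words $z_j$ will be concatenations of counters, whose total length follows a target function $\Psi$ within a tolerance $\eta$. In case (a), put $\Psi=\eta=f$. In case (b), put
\[Z(x)=\int_{\R}e^{\mu(x)t}\,\Phi\Bigl(\frac{\lambda(x)t}{\log2}\Bigr)dt
=\frac1{\mu}\cdot\frac{2^{\mu/\lambda}-1}{(\mu/\lambda)\log2}\cdot\frac1{2(1-2^{-\delta/\lambda})}.\]
The formula follows by integrating by parts and summing a geometric series. It shows that $Z$ is regular. The bounds on $\Phi$ give
\begin{equation}\label{eq:Z}
1/\mu+1/\delta\le Z\le1/\mu+2/\delta=o(x).
\end{equation}
We then put $w=f/Z\le f'$, $\Psi(x)=\int_{x_0}^xw$ for a large $x_0$, and $\eta=w\lambda^{-1/2}$.

In both cases $\Psi$ is non-decreasing, $\Psi\le f$ and $x=o(\eta(x))$. Uniformly for bounded $y$, we also have $f(x+y)\sim f(x)$, $\eta(x+y)\sim\eta(x)$ and $\Psi(x+y)-\Psi(x)=o(\eta(x))$.

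\smallskip\noindent{\em Step 1: choice of the counters.}
Given $L_1<\dots<L_j$, choose $n_j\ge5L_j$ such that, for $x\ge n_j$ and $|y|\le4L_j$,
\begin{equation}\label{eq:nj}
\Bigl|\frac{f(x+y)}{f(x)}-1\Bigr|+\Bigl|\frac{\eta(x+y)}{\eta(x)}-1\Bigr|+\frac{|\Psi(x+y)-\Psi(x)|+16^jx}{\eta(x)}\le\frac1j .
\end{equation}
Then choose a multiple $N_j$ of $4L_j$, larger than $10n_j$ and than the previous $N_i$, such that
\begin{equation}\label{eq:Nj}
N>10\,n_j\log_2f(N)\qquad\text{for all }N\ge N_j .
\end{equation}
Let $\cN_j$ be the set of multiples of $4L_j$ in $[N_j,N_{j+1})$.

We go through $\bigcup_j\cN_j$ in increasing order and define weights $\kappa_N$. For $N\in\cN_j$, let $\Delta_N=\Psi(N)-\sum_{N'<N}\kappa_{N'}$. If $\Delta_N<16^jN$, put $\kappa_N=0$. Otherwise we call $N$ {\em selected}, let $m_N\ge4j$ be the largest multiple of $4$ with $N2^{m_N}\le\Delta_N$, and put $\kappa_N=N2^{m_N}>\Delta_N/16$.

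If $N^-$ is the element preceding $N$, the remainders $r_N=\Delta_N-\kappa_N$ satisfy
\[0\le r_N\le\tfrac{15}{16}\bigl(r_{N^-}+\Psi(N)-\Psi(N^-)\bigr)+16^jN .\]
Since $N-N^-\le4L_j$, \eqref{eq:nj} gives $r_N/\eta(N)\le(\frac{15}{16}+o(1))\,r_{N^-}/\eta(N^-)+o(1)$. Hence $r_N=o(\eta(N))$, and
\begin{equation}\label{eq:mass}
\Gamma(x):=\sum_{N\le x}\kappa_N=\Psi(x)+o(\eta(x)),\qquad \Gamma(x)\le f(x).
\end{equation}
In particular $m_N\le\log_2f(N)$, so $m_N\le N/L_j$ by \eqref{eq:Nj}.

Let $z_j$ be the concatenation of the counters $G(N/L_j,m_N)$ over the selected $N\in\cN_j$, in increasing order. This word depends only on $L_1,\dots,L_{j+1}$. Take $\rho_1$ large, and choose $\rho_{j+1}\ge n_j$ with $f(\rho_{j+1})\ge jf(N_j)$. Let $Y$ be given by Proposition \ref{prop:transfer} with $\omega(n)=\sqrt{f(n)/n}$. Define the non-decreasing functions
\[\Theta_j(x)=\sum_{\substack{N\in\cN_j\text{ selected}\\ N\le2x}}\kappa_N\,\Phi\Bigl(m_N\frac{N-x}N\Bigr),\qquad\Theta=\sum_j\Theta_j .\]

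\smallskip\noindent{\em Step 2: $\Theta(n)\sim f(n)$.}
In case (a) we have $\Gamma\sim f$. Since $m_N\to\infty$, for each $\varepsilon>0$,
\[\Gamma(n)\le\Theta(n)\le\Gamma((1+\varepsilon)n)+o(\Gamma(2n)).\]
The claim follows from the regularity of $f$.

Consider case (b). For selected $N$ we have $f(N)\ge\kappa_N\ge(\Psi(N)-\Psi(N-1))/16$. By \eqref{eq:Z}, $m_N\log2=h(N)+O(\log N)$. Write $N=n+t$, and let $\lambda,\mu,\delta,Z$ without argument denote the values at $n$. For $0\le t\le n$,
\begin{gather}
m_N\frac tN\log2=t\lambda(N)+O\Bigl(\frac{t\log n}n\Bigr)=t\lambda(N)+o(\delta t),\label{eq:phase}\\
h(N)-t\lambda(N)=n\lambda(N)=h(n)-\int_n^{N}\frac nx\,\delta(x)\,dx.\label{eq:tangent}
\end{gather}
By these identities and the regularity of $\delta$ and $\mu$, there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:tails}
f(N)\,\Phi(m_Nt/N)\le\begin{cases}2f(n)e^{-c\delta t}&\text{if }0\le t\le n,\\ f(n)e^{c\mu t}&\text{if }-n/2\le t\le0.\end{cases}
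\end{equation}

Fix $A>0$. In the range $-A/\mu\le t\le A/\delta$ we have $t=o(n)$, and we claim that, uniformly,
\begin{equation}\label{eq:bulk}
Z(N)\sim Z,\qquad f(N)\,\Phi(m_Nt/N)\sim f(n)\,e^{\mu t}\,\Phi(\lambda t/\log2).
\end{equation}
The first relation, and the second for $t\le0$, follow from regularity. For $t\ge0$ we have $t(\lambda-\lambda(N))=O(\delta t^2/n)=o(1)$. So \eqref{eq:phase} gives $m_Nt/N=\lambda t/\log2+o(1)$, and \eqref{eq:tangent} gives $h(N)=h(n)+(\lambda-\delta)t+o(1)$. This proves \eqref{eq:bulk}.

Divide $(n/2,2n]$ into intervals $I$ of length between $\lambda^{-1/2}$ and $2\lambda^{-1/2}$. These lengths are $o(n)$ and $o(1/\lambda)$, and $\mu,\delta\le\lambda$. Hence $f$, $w$ and the right-hand sides of \eqref{eq:tails} and \eqref{eq:bulk}, on their respective ranges, vary by a factor $1+o(1)$ on each $I$. By \eqref{eq:mass} and the definition of $\eta$,
\[\sum_{N\in I}\frac{\kappa_N}{f(N)}\sim\int_I\frac{dx}{Z(x)}\]
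uniformly in $I$. The terms with $N\le n/2$ contribute at most $f(n/2)=o(f(n))$ to $\Theta(n)$, because $n\mu\to\infty$. Summing over the intervals, we get
\[\frac{\Theta(n)}{f(n)}=\frac{1}Z\int_{-A/\mu}^{A/\delta}e^{\mu t}\,\Phi\Bigl(\frac{\lambda t}{\log2}\Bigr)dt+O\Bigl(\frac{e^{-cA}}Z\Bigl(\frac1\mu+\frac1\delta\Bigr)\Bigr)+o(1),\]
with an implied constant independent of $A$. By \eqref{eq:Z} and the definition of $Z$, the right-hand side is $1+O(e^{-A}+e^{-cA})+o(1)$. As $A$ is arbitrary, $\Theta(n)\sim f(n)$.

\smallskip\noindent{\em Step 3: the factors of $z_j$.}
We show that there are $\varepsilon_j\to0$ such that, for all $k\ge1$ and $n=L_jk$,
\begin{equation}\label{eq:count}
\Theta_j(n)\le L_jP_{z_j}(k)\le(1+\varepsilon_j)\Theta_j(n)+\varepsilon_jf(n)+11n .
\end{equation}
First consider a counter $G(K,m)$ of $z_j$ with $K=N/L_j\le2k$. By Lemma \ref{lem:counter}, exactly $K2^m\Phi(m-mk/K)$ distinct factors of length $k$ begin in its first $K2^m$ positions, and different counters give different factors. (If $k>K$, apply the lemma to the prefixes of length $K$.) In total these are $\Theta_j(n)/L_j$ factors. The other $2K$ positions of the counter increase its count by a proportion at most $2^{1-m/2}\le2^{1-2j}$.

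Among the remaining factors, at most $10k+1\le11k$ have fewer than two non-zero symbols. Any other one is a factor of $0^kG(K,m)$ for a counter with $K>2k$. It contains two slots, so $m>K/k=N/n$. Let $U$ be the number of these factors. It remains to prove that $L_jU\le\varepsilon_jf(n)$.

In case (a), Lemma \ref{lem:counter} shows that such a counter contributes at most $K2^{m/2}+2k+1\le2K2^{m/2}$ factors. If $2^sn<N\le2^{s+1}n$, then $m_N\ge\max(4j,2^s)$. By \eqref{eq:mass},
\[L_jU\le\sum_{s\ge1}2\cdot2^{-j-2^s/4}f(2^{s+1}n)=O(2^{-j}f(n)),\]
because $f(2x)=O(f(x))$.

In case (b), each of these factors arises from a word $\gamma_{[t,t+k)}$ by replacing a prefix and a suffix by zeros, which can be done in $O(k^2)$ ways. The positions of the slots in the window are determined by the integers $\lceil\beta+i\alpha\rceil$, $0\le i\le k$, where $\alpha=m/K$ and $\beta$ is the fractional part of $t\alpha$. These integers are constant on the faces of an arrangement of $O(k^2)$ lines in $[0,1]^2$. So there are $O(k^4)$ patterns of slots, over all counters together. The window contains at most two marks, with $O(k^2)$ choices for their positions and labels. Finally, since $2^m\le f(N)$ and $N>2n$, the bits can be chosen in at most $2^{1+km/K}\le2e^{n\lambda(2n)}$ ways. By \eqref{eq:tangent} with $t=n$,
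\[L_jU=O\bigl(n^8f(n)e^{-cn\delta(n)}\bigr)=o(f(n)).\]
As $n\ge L_j\to\infty$, this proves \eqref{eq:count}.

\smallskip\noindent{\em Step 4: conclusion.}
Let $L_j\le n<L_{j+1}$. On $[0,5n]$, the functions $\Theta_i$ with $i>j$ vanish, and the sum of those with $i<j-1$ is at most $f(N_{j-1})=o(f(n))$.

If $n\ge n_j$, then \eqref{eq:transfer}, \eqref{eq:nj} and \eqref{eq:count} give
\begin{equation}\label{eq:final}
\Theta(n-4L)-o(f(n))\le p_Y(n)\le(1+o(1))\,\Theta(n+4L)+o(f(n))
\end{equation}
with $L=L_j$.

If $n<n_j$, then $\Theta_j$ also vanishes on $[0,5n]$. By \eqref{eq:Nj}, a factor of $z_j$ of length at most $3n/L_j$ has at most one non-zero symbol, so the terms $i=j$ in \eqref{eq:transfer} are $O(n)$. Since $n\ge L_j\ge n_{j-1}$, we obtain \eqref{eq:final} with $L=L_{j-1}$.

In both situations, Step 2 and \eqref{eq:nj} give $\Theta(n\pm4L)\sim f(n)$. Therefore $p_Y(n)\sim f(n)$.
\end{proof}

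\begin{remark}\label{rem:sharp}
Superlinearity is needed in Theorem \ref{thm:exact} because of Theorem \ref{thm:ddmp}. Subexponentiality is needed too. In fact, in a class with property (R), the ratio $p_Y(n)/2^n$ cannot stay between two positive constants.

Suppose it did, so that $Y$ has entropy $\log2$. By (R), for arbitrarily large $q$ there is a clopen partition $Y_0,\dots,Y_{q-1}$ of $Y$ that is cyclically permuted by $S$. The number of words $y_{[0,qm)}$ with $y\in Y_i$ is submultiplicative in $m$ with growth rate $2^q$, so it is at least $2^{qm}$. For large $m$ these $q$ sets of words are disjoint. Hence $p_Y(qm)\ge q2^{qm}$, a contradiction. This also shows that the change of scale allowed by $\approx$ cannot be omitted from Theorem \ref{thm:main}.
\end{remark}

Two finer questions are not settled here. We do not determine the infimum of $\limsup p_Y(n)/n$ over a class of finite rank. Nor do we determine how slowly $p_Y(n)e^{-hn}$ can grow, in a given class, among the subshifts of entropy $h>0$; see \cite{CD2} for results in that direction.

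\end{document}
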